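# Automatic continuity for homeomorphism groups of orientable 2-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which orientable 2-manifolds have a homeomorphism group, or a mapping class group, with the automatic continuity property. This answers a question of Mann for all orientable 2-manifolds; Bestvina–Domat–Rafi had answered it under the assumption that every end is stable. We give three conditions on the space of ends that together are equivalent to each of the following: (1) the homeomorphism group is Steinhaus; (2) either group has automatic continuity; (3) every open subgroup of the mapping class group has open commutator subgroup; (4) every homomorphism from such a subgroup to $\mathbb Z/2$ is continuous. We also exhibit an unstable 2-manifold with these properties.

## 1. Introduction

A topological group has the *automatic continuity property* if all of its homomorphisms to separable topological groups are continuous. Rosendal–Solecki [RS] established this property for the homeomorphism group of the Cantor set, Rosendal [Ros] for compact 2-manifolds, and Mann [Man16] for compact manifolds of any dimension. Mann then treated compact manifolds with a Cantor set and a finite set removed, found 2-manifolds for which the property fails, and asked which infinite-type mapping class groups have it [Man24, Question 2.4].

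Vlamis [Vla] extended the positive results to perfectly tame 2-manifolds, and the work of Domat and Dickmann [Dom, Dic] supplied many negative ones. The strongest result so far is due to Bestvina–Domat–Rafi [BDR]. They answered the question for *stable* 2-manifolds, those in which each end has a basis of pairwise homeomorphic pointed neighborhoods, and they left the unstable case open. Ghaswala–Iyer–Lyman–Vlamis [GILV] have since shown that one consequence of automatic continuity, uniqueness of the Polish group topology, holds for mapping class groups in general.

Here we answer the question with no hypothesis on the ends. General end spaces are complicated: every countable commutative semigroup embeds in the semigroup of their homeomorphism types under disjoint union [Ket]. Nevertheless, the answer is short.

### The main object of study: three conditions on the space of ends

Throughout, $M$ is a connected, orientable, second-countable 2-manifold without boundary. Its space of ends is $\mathscr E$, and its set of non-planar ends is $\mathscr E_{\rm np}$. Homeomorphisms between sets of ends must match non-planar ends with non-planar ends. An *orbit* is an orbit of the homeomorphism group of $M$ in $\mathscr E$. It is *discrete* if it is a discrete subspace, and in that case we write $y'$ for the set of accumulation points of the orbit $y$.

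**Definition 1.1.** A clopen set $B$, possibly empty, is *doubling* if $B\cong B\sqcup B$. A clopen set $T$ is a *telescope* with *apex* $x\in T$ if $T\smallsetminus\{x\}$ is the disjoint union of a sequence of clopen sets, called *blocks*, all homeomorphic to one doubling set $B$, and $x$ is planar unless $B$ contains a non-planar end.

Thus a puncture (an isolated planar end) is an apex, while the end of the Loch Ness monster is not. The definition is modeled on the telescoping ends of [BDR].

**Definition 1.2.** A *flux set* is either $\mathscr E_{\rm np}$ or a set $y'$ with $y$ a discrete orbit. A *splitting* of a closed set of ends is a partition into two closed sets such that no orbit meets both.

The three conditions are as follows.

* **(T)** Every end with discrete orbit is the apex of a telescope.
* **(F)** Every clopen set $U$ contains only finitely many ends whose orbit has finite intersection with $U$.
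* **(C)** Every clopen set $U$ has a finite clopen partition $\mathcal P(U)$ such that, for every flux set $L$ and every splitting of $L\cap U$, no member of $\mathcal P(U)$ meets both parts.

### Goals and outline

Section 2 states the results and discusses the sources of the arguments. Section 3 collects background. Section 4 classifies clopen sets under (T) and (F). Section 5 shows that the three conditions are necessary, and Sections 6 and 7 show that they are sufficient. Section 8 contains examples.

## 2. Overview of results

Let $H(M)$ be the group of orientation-preserving homeomorphisms of $M$, with the compact-open topology. Let $\mathrm{MCG}(M)$ be its group of isotopy classes, with the quotient topology. Both groups are Polish.

### 2.1. Automatic continuity

A subset $W$ of a group is *countably syndetic* if countably many of its left translates cover the group. A topological group is *Steinhaus* with exponent $m$ if $W^m$ is a neighborhood of the identity whenever $W$ is symmetric and countably syndetic.

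**Theorem 2.1.** *For an orientable 2-manifold $M$, the following are equivalent.*

* *(a) $H(M)$ is Steinhaus.*
* *(b) $H(M)$ has the automatic continuity property.*
* *(c) $\mathrm{MCG}(M)$ has the automatic continuity property.*
* *(d) Every countable-index subgroup of $\mathrm{MCG}(M)$ is open.*
* *(e) Every open subgroup of $\mathrm{MCG}(M)$ has open commutator subgroup.*
* *(f) Every homomorphism from an open subgroup of $\mathrm{MCG}(M)$ to $\mathbb Z/2$ is continuous.*
* *(g) $M$ satisfies (T), (F), and (C).*

The exponent in (a) can be taken to be $412$. The equivalence of (c) and (e) shows that automatic continuity and openness of commutator subgroups, which are studied separately in [Vla], become the same problem once all open subgroups are considered.

### 2.2. Stable and unstable 2-manifolds

Suppose that $M$ is stable, and cover a clopen set $U$ by finitely many stable neighborhoods $V_i\subset U$ of ends $x_i$. The orbit of any point of $V_i\smallsetminus\{x_i\}$ accumulates at $x_i$. This gives (F). It also gives (C), since a part of a splitting of $L\cap U$ that meets $V_i$ must contain $x_i$. So in the stable case only (T) remains, and we recover the classification of [BDR] in our terminology. Outside that case, all three conditions matter.

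**Theorem 2.2.** *There is an unstable 2-manifold whose homeomorphism group is Steinhaus. None of (T), (F), and (C) follows from the other two.*

### 2.3. The arguments and their sources

The first step is that (T) and (F) force a clopen set to be determined by the number of points it contains from each orbit (Theorem 4.4). The proof uses Vaught's back-and-forth criterion; see [Pie]. This theorem replaces stability in everything that follows.

For necessity, we follow Domat [Dom] in obtaining discontinuous homomorphisms from subsurface projections. We count projections modulo two, in the spirit of the verbal width arguments of [Rhe, BBF19]. Obstructions coming from finite orbits go back to [Man24], and flux homomorphisms appear in [APV, MR, FPR].

For sufficiency, the difficulty is that Anderson's method [And] needs a convergent sequence of copies of a subsurface, which need not exist near an unstable end. We instead construct a sequence of increasingly fine *fragmentations* of a homeomorphism (Section 6). Condition (C) allows each refinement to be made modulo commutators, and a lemma of Burago–Ivanov–Polterovich [BIP] bounds the number of commutators. The treatment of telescopes in Section 7 follows [RS, Man24, BDR].

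## 3. Topology of surfaces

Following [Vla], a *Freudenthal subsurface* is a connected subsurface, closed in $M$, whose boundary is one circle. We write $\widehat D$ for the set of ends of a subsurface $D$ with compact boundary. A *cap* is a non-compact Freudenthal subsurface of zero or infinite genus. A *system* is a finite union of pairwise disjoint caps. It is *full* in a surface $S$ if it lies in the interior of $S$ and has the same ends as $S$. For a closed set $A\subset M$, let $H(A)\le H(M)$ be the subgroup of elements that are the identity off $A$.

We use the following standard facts, often without comment.

**(S1)** Let two oriented surfaces with compact boundary have the same genus. Any homeomorphism between their end spaces, together with any orientation-preserving homeomorphism between their boundaries, is induced by an orientation-preserving homeomorphism of the surfaces [Ric]. In particular, two ends lie in the same orbit exactly when they have homeomorphic pointed clopen neighborhoods.

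**(S2)** Finitely many disjoint nonempty clopen sets of ends of a surface with compact boundary are the end sets of the components of a system in its interior. If the clopen sets may first be subdivided, the system can be chosen to miss a given compact set.

**(S3)** If $A$ and $A'$ are finite disjoint unions of subsurfaces with compact boundary, then $\{h\in H(M): h(A)\subset \operatorname{int}A'\}$ is open. Indeed, the condition says that $h^{-1}(\partial A')$ misses $A$ and that one chosen point of each component of $A$ is sent into $\operatorname{int}A'$.

**(S4)** Let $S$ be $M$ or a cap, let $\mathcal V$ be a full system in $S$, and let $\Sigma\subset S$ be a compact subsurface that is a neighborhood of $S\smallsetminus\operatorname{int}\mathcal V$ in $S$. If $O$ is a neighborhood of the identity in $H(\Sigma)$, then $O\cdot H(\mathcal V)$ is a neighborhood of the identity in $H(S)$. Moreover, given a neighborhood of $\Sigma$ in $M$, every element of $H(\Sigma)$ close enough to the identity is a product of commutators of homeomorphisms supported in disks in that neighborhood. These statements follow from local isotopy extension and fragmentation [EK], together with Anderson's method; see also [Vla, §6].

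**(S5)** In the mapping class group $\pi_0H(D)$ of a cap, the subgroup fixing every end is topologically generated by compactly supported classes and handle shifts [PV, Theorem 4]. A class in this subgroup is a limit of compactly supported classes exactly when it moves no net genus across any separating curve [APV, Theorems 4 and 5]. Consequently, modulo such limits, a handle shift $h_{e,e'}$ from a non-planar end $e$ to a non-planar end $e'$ depends only on $e$ and $e'$. Modulo such limits we also have $h_{e,e}=1$ and $h_{e,e'}h_{e',e''}=h_{e,e''}$.

## 4. Doubling sets

In this section we classify clopen sets by counting, and we deduce a change of coordinates principle.

### 4.1. Definitions and notation

A *piece* is a finite disjoint union of copies of clopen subsets of $\mathscr E$. Each point of a piece belongs to an orbit, and homeomorphisms between pieces preserve orbits. For an orbit $y$, let $n_y(A)\in\{0,1,\dots,\infty\}$ be the number of points of $A$ that belong to $y$. The *spectrum* $\operatorname{Sp}(A)$ is the set of orbits meeting $A$. The piece $A$ is *ample* if $n_y(A)=\infty$ for all $y\in\operatorname{Sp}(A)$. We apply these words to subsurfaces and systems through their end sets.

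By (S1), a point whose orbit meets $A$ has a neighborhood homeomorphic to a clopen subset of $A$. Likewise, an orbit that accumulates at a point $z$ accumulates at every point of the orbit of $z$.

### 4.2. Structure of clopen sets

**Lemma 4.1.** *If $A$ is ample and $\operatorname{Sp}(A')=\operatorname{Sp}(A)$, then $A'$ is ample.*

*Proof.* An orbit $y\in\operatorname{Sp}(A)$ accumulates at some $z\in A$. The orbit of $z$ meets $A'$, so $y$ accumulates in $A'$. ∎

**Lemma 4.2.** *Let $A$ be ample, and let $A_1,A_2$ be pieces with $\operatorname{Sp}(A_1)\cup\operatorname{Sp}(A_2)=\operatorname{Sp}(A)$. Then $A$ has a clopen partition $A_1'\sqcup A_2'$ with $\operatorname{Sp}(A_i')=\operatorname{Sp}(A_i)$.*

*Proof.* Cover $A$ by clopen sets $V_1,\dots,V_m$, where $V_j$ has a homeomorphism $\varphi_j$ onto a clopen subset of $A\smallsetminus V_j$. Start with $C_1=C_2=\varnothing$. At step $j$, let $V_j'$ be the set of $v\in V_j$ for which neither $v$ nor $\varphi_j(v)$ lies in $C_1\cup C_2$. Add $V_j'$ to $C_1$ and add $\varphi_j(V_j')$ to $C_2$. At the end, $C_1$ and $C_2$ are disjoint clopen sets, and both have spectrum $\operatorname{Sp}(A)$.

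Cover $A_i$ by finitely many clopen sets that embed as clopen subsets of $C_i$. The union $D_i\subset C_i$ of the images has spectrum $\operatorname{Sp}(A_i)$. The remainder $A\smallsetminus(D_1\cup D_2)$ can be partitioned into finitely many clopen sets, each with spectrum contained in $\operatorname{Sp}(A_1)$ or in $\operatorname{Sp}(A_2)$. Add these to $D_1$ or $D_2$ accordingly. ∎

*For the rest of this section, assume (T) and (F).* Call a point of a piece *exceptional* if its orbit meets the piece in a finite set. Exceptional points have discrete orbits, and by (F) a piece has finitely many of them.

Deleting finitely many blocks shows that an apex has a neighborhood basis of telescopes. Suppose that $T$ is a telescope whose apex $x$ has discrete orbit. Then $n_y(T)$ equals $1$ if $x\in y$, equals $\infty$ if $y$ accumulates at $x$, and equals $0$ otherwise. These numbers depend only on the orbit of $x$.

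**Lemma 4.3.** *Let $A$ be a piece, and let $X\subset A$ be a finite set of points with discrete orbits that contains all the exceptional points. There is a clopen partition $A=Q\sqcup\bigsqcup_{x\in X}T_x$, where $T_x$ is a telescope with apex $x$, the piece $Q$ is ample, and $\operatorname{Sp}(Q)=\{y:n_y(A)=\infty\}$.*

*Proof.* Choose disjoint telescopes about the points of $X$, and delete the first block of each to obtain the $T_x$. Let $Q$ be the complement of their union. If $n_y(A)$ is finite, then $y$ misses $Q$.

Suppose that $n_y(A)=\infty$. If $y$ meets some $T_x\smallsetminus\{x\}$, then it meets the deleted block. It does so in an infinite set, because that block is doubling. Otherwise, all but finitely many points of $A$ belonging to $y$ lie in $Q$. In both cases $n_y(Q)=\infty$. ∎

We call such a $Q$ an *ample part* of $A$.

**Theorem 4.4.** *Two pieces $A$ and $A'$ are homeomorphic if and only if $n_y(A)=n_y(A')$ for every orbit $y$.*

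*Proof.* Write $A\equiv A'$ when all the counts agree. We claim that if $A\equiv A'$ and $A=A_1\sqcup A_2$, then $A'=A_1'\sqcup A_2'$ with $A_i'\equiv A_i$.

Let $X_i$ be the set of exceptional points of $A_i$, and let $Q_i$ be the corresponding ample part. Choose an orbit-preserving injection $\iota:X_1\sqcup X_2\to A'$. Its image contains all exceptional points of $A'$, because $X_1\sqcup X_2$ contains all those of $A$. Apply Lemma 4.3 to $A'$ and this image. The resulting ample part $Q'$ has spectrum $\operatorname{Sp}(Q_1)\cup\operatorname{Sp}(Q_2)$. By Lemmas 4.1 and 4.2, we have $Q'=Q_1'\sqcup Q_2'$ with $Q_i'\equiv Q_i$. Adding the telescopes at $\iota(X_i)$ to $Q_i'$ gives $A_i'$ and proves the claim.

Now apply the claim alternately in $A$ and $A'$. We obtain successively finer clopen partitions of the two spaces, with mesh tending to zero, and compatible bijections between them that match $\equiv$-equivalent sets. These define a homeomorphism of the underlying spaces. Of two matched sets, either both or neither contain a non-planar point. Since the non-planar points form closed sets, the homeomorphism preserves them. The converse is immediate. ∎

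**Corollary 4.5.**

1. *A piece is doubling if and only if it is ample.*
2. *If $Q$ is doubling and $\operatorname{Sp}(A)\subset\operatorname{Sp}(Q)$, then $Q\sqcup A\cong Q$.*
3. *If $T$ is a telescope with apex in a discrete orbit $y$, and $n_y(A)=\infty$, then $A\sqcup T\cong A$.* ∎

### 4.3. Doubling caps

Let $Q$ be a doubling cap. A system $\mathcal A$ in the interior of $Q$ is *roomy* if $\operatorname{Sp}(\widehat Q\smallsetminus\widehat{\mathcal A})=\operatorname{Sp}(Q)$. A *core* of $Q$ is a roomy system of doubling caps whose spectrum is $\operatorname{Sp}(Q)$. A core of a system of doubling caps consists of a core of each component. A core of a core is again a core.

**Lemma 4.6.** *Let $Q$ be a doubling cap.*

1. *Every orientation-preserving homeomorphism between roomy systems in $Q$ extends to an element of $H(Q)$.*
2. *Every system with spectrum contained in $\operatorname{Sp}(Q)$ is homeomorphic to a roomy system in $Q$.*
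3. *There is a core of $Q$ that misses a given compact set and is subordinate to a given open cover of $\widehat Q$.*
4. *There is a locally finite sequence of pairwise disjoint cores of $Q$.*

*Proof.* The complement of a roomy system has end space homeomorphic to $\widehat Q$, by Lemma 4.1 and Theorem 4.4. It therefore also has the same genus as $Q$. So (1) follows from (S1). Statement (2) follows from Corollary 4.5(2).

For (3), write $\widehat Q$ as a disjoint union of two copies of itself. Use (S2) to realize one copy by a sufficiently fine system missing the compact set. Inside each component, pass to a cap whose end set is an ample part, discarding the component if that part is empty. Each orbit in $\operatorname{Sp}(Q)$ meets some component in an infinite set, so the result is a core.

For (4), repeated halving gives pairwise disjoint copies $Q_1,Q_2,\dots$ of $Q$ in its interior. Choose a core of $Q_n$ that misses the $n$th set of a compact exhaustion of $M$. ∎

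## 5. Discontinuous homomorphisms

This section proves the following.

**Theorem 5.1.** *If every homomorphism from an open subgroup of $\mathrm{MCG}(M)$ to $\mathbb Z/2$ is continuous, then $M$ satisfies (T), (F), and (C).*

We need three preliminary results. For a Freudenthal subsurface $D$, let $\Gamma_D$ be the image in $\mathrm{MCG}(M)$ of the stabilizer of $D$. This subgroup is open.

**Lemma 5.2.** *Under the hypothesis of Theorem 5.1, there are $k\in\mathbb N$ and a compact set $K$ such that the class of every element of $H(D)$ fixing $K$ pointwise is a product of $k$ squares in $\Gamma_D$.*

*Proof.* Let $N$ be the subgroup of $\Gamma_D$ generated by squares, so that $\Gamma_D/N$ is a vector space over $\mathbb Z/2$. If $N$ is not open, choose $g_n\to1$ outside $N$. After passing to a subsequence, the images of the $g_n$ are either all equal or linearly independent. Some linear functional then takes the value $1$ on all of them, and it is discontinuous. Hence $N$ is open.

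The set $S_j$ of products of $j$ squares is analytic, so it has the Baire property. Some $S_j$ is nonmeager. By Pettis's theorem [Kec, Theorem 9.9], $S_{2j}=S_j^{-1}S_j$ is a neighborhood of the identity. Its preimage in $H(M)$ contains the pointwise stabilizer of a compact set. ∎

A curve is *essential* if it bounds neither a disk nor a once-punctured disk.

**Proposition 5.3.** *Let $\Gamma\le\mathrm{MCG}(M)$. Let $\Sigma$ be a connected finite-type subsurface of complexity at least five, with essential separating boundary curves, such that no $\Gamma$-translate of $\Sigma$ can be isotoped off $\Sigma$. Suppose that $\varphi\in\Gamma$ is supported on $\Sigma$ and is pseudo-Anosov there, and that $h\in\Gamma$ moves the isotopy class of $\Sigma$. Then, for every $k$, some element of $\langle\varphi,h\rangle$ is not a product of $k$ squares in $\Gamma$.*

*Proof.* Let $\mathbf Y$ be the $\Gamma$-orbit of the isotopy class of $\Sigma$. Distinct members overlap, so the subsurface projections between their curve graphs satisfy the projection axioms of [BBF15]. For infinite-type surfaces, this is checked in the proof of [HQR, Proposition 2.8], which uses only the pairwise overlap.

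By [BBFS, Theorem 4.1], the projection distances can be changed by a bounded amount, $\Gamma$-equivariantly, so that the following hold for some $\theta>0$. Each $d_Y$ is symmetric and satisfies the triangle inequality, and $d_Y(X,X)\le\theta$. The set
$$\mathbf Y(X,Z)=\{Y\ne X,Z: d_Y(X,Z)>2\theta\}$$
is finite. Finally,
$$d_Y(X,Z)>\theta\quad\Longrightarrow\quad d_Z(X,\cdot)=d_Z(Y,\cdot).\tag{5.1}$$
By [BBFS, Lemma 2.2 and Proposition 2.3], the set $\mathbf Y(X,Z)$ has a total order in which
$$Y_0<Y_1\quad\Longrightarrow\quad d_{Y_1}(Y_0,\cdot)=d_{Y_1}(X,\cdot)\ \text{ and }\ d_{Y_0}(Y_1,\cdot)=d_{Y_0}(Z,\cdot).\tag{5.2}$$
We adjoin $X$ as the least element and $Z$ as the greatest.

Consider the vector space over $\mathbb Z/2$ with basis $\{e_r\}_{r\in\mathbb R}$, and let $\|\cdot\|$ count nonzero coordinates. Put
$$q(X,Z)=\sum_{Y\in\mathbf Y(X,Z)}e_{d_Y(X,Z)}.$$
We claim that, for all $X,Z,P\in\mathbf Y$,
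$$\|q(X,Z)+q(Z,P)+q(P,X)\|\le 9.\tag{5.3}$$

The argument follows [BBFS, Lemma 3.6]. Call $Y\in\mathbf Y(X,Z)$ *matched* if $Y\ne P$ and $d_Y(P,\cdot)$ equals $d_Y(X,\cdot)$ or $d_Y(Z,\cdot)$. A matched element contributes equal terms to two of the three sums and nothing to the third, so it cancels.

Let $Y\in\mathbf Y(X,Z)$ be different from $P$. Then $d_Y(X,P)>\theta$ or $d_Y(P,Z)>\theta$. In the first case, take $Y_0<Y$ in $\mathbf Y(X,Z)$. By (5.2) we have $d_Y(Y_0,P)>\theta$. So $Y_0\ne P$, and (5.1) and (5.2) give $d_{Y_0}(P,\cdot)=d_{Y_0}(Y,\cdot)=d_{Y_0}(Z,\cdot)$. Thus all predecessors of $Y$ are matched. In the second case, all successors of $Y$ are matched. So $\mathbf Y(X,Z)$ has at most two unmatched elements other than $P$. The same holds for the other two sums, and (5.3) follows.

Write $q(g)=q(\Sigma,g\Sigma)$. By (5.3), $\|q(gg')+q(g)+q(g')\|\le9$. Hence $\|q(g)\|\le18k$ whenever $g$ is a product of $k$ squares.

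It remains to show that $\|q\|$ is unbounded on $\langle\varphi,h\rangle$. Let $\rho\ge2\theta$ bound all the numbers $d_Y(\Sigma,h\Sigma)$. Since $\varphi$ is loxodromic on the curve graph of $\Sigma$ [MM], for any $m$ we can choose $n_1,\dots,n_m$ so that the numbers $r_i=d_\Sigma(h^{-1}\Sigma,\varphi^{n_i}h\Sigma)$ are distinct and exceed $\rho$. Set
$$g_1=h,\qquad g_{i+1}=g_i\varphi^{n_i}h,\qquad X_0=\Sigma,\qquad X_i=g_i\Sigma .$$
Then $d_{X_i}(X_{i-1},X_{i+1})=r_i>2\theta$. By the local-to-global principle [BBFS, Lemma 2.4], this implies that $X_1<\dots<X_m$ lie in $\mathbf Y(X_0,X_{m+1})$.

By (5.2), $X_i$ contributes $e_{r_i}$ to $q(g_{m+1})$. Any other $Y\in\mathbf Y(X_0,X_{m+1})$ lies between some $X_i$ and $X_{i+1}$. This pair is a translate of $(\Sigma,h\Sigma)$, so $d_Y(X_0,X_{m+1})=d_Y(X_i,X_{i+1})\le\rho$. Therefore $\|q(g_{m+1})\|\ge m$. ∎

**Lemma 5.4.** *Assume the hypothesis of Theorem 5.1. Let $D$ be a Freudenthal subsurface with essential boundary. Let $x\in\widehat D$ be the only point of its orbit in $\widehat D$, and suppose that $x$ is not a puncture. Then $x$ has a Freudenthal neighborhood $D_1\subset\operatorname{int}D$ that can be moved into any neighborhood of $x$ by an element of $H(M)$ preserving $D$.*

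*Proof.* Choose $D_1$ to miss the compact set of Lemma 5.2. Let $D_2\subset\operatorname{int}D_1$ be a small Freudenthal neighborhood of $x$. Since $x$ is not a puncture, $D_1\smallsetminus\operatorname{int}D_2$ has large genus or many ends. So it contains a connected finite-type subsurface $\Sigma$ of complexity at least five, with essential separating boundary curves that include $\partial D_1$ and $\partial D_2$.

Let $\varphi$ be pseudo-Anosov on $\Sigma$ and supported there. Let $h$ be the Dehn twist about a curve in $D_1$ that crosses $\partial D_2$ essentially. Both are supported in $D_1$. By Lemma 5.2 and Proposition 5.3, some $g$ preserving $D$ moves $\Sigma$ off itself up to isotopy. As $\partial D$ is essential, the isotopy can be performed in $D$. We may therefore assume that $g\Sigma\cap\Sigma=\varnothing$.

Note that $g$ fixes $x$. If $g\Sigma\subset D_2$, then $gD_1\subset D_2$. Otherwise $g\Sigma$ misses the connected neighborhood $\Sigma\cup D_2$ of $x$. In that case $\Sigma\subset gD_2$, and so $g^{-1}D_1\subset D_2$. ∎

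*Proof of Theorem 5.1.* **Condition (T).** Let $x$ have discrete orbit. We may assume that $x$ is not a puncture. Apply Lemma 5.4 twice, the second time to the neighborhood produced by the first. We obtain $D_1\subset D$ as in that lemma, where $D$ itself can be moved into any neighborhood of $x$ by a homeomorphism fixing $x$. Put $O=D\smallsetminus\operatorname{int}D_1$. Then $\widehat D_1\smallsetminus\{x\}$ contains a clopen copy $O'$ of $\widehat O$.

Call $g\in H(M)$ *deep* if it preserves $D$, sends $D_1$ into its interior, and the subsurface $Z_g=D_1\smallsetminus\operatorname{int}gD_1$ satisfies $O'\subset\widehat Z_g$. When $x$ is non-planar, we also require $Z_g$ to have positive genus.

For deep $g$ we have $gO=O\cup Z_g$, and hence $\widehat O\cong\widehat O\sqcup\widehat Z_g$. If $g'$ is also deep, then $\widehat Z_{g'}$ contains a clopen copy of $\widehat O$, so $\widehat Z_{g'}\cong\widehat Z_{g'}\sqcup\widehat Z_g$. By symmetry, all the sets $\widehat Z_g$ are homeomorphic to a single doubling set $B$. If $x$ is non-planar, then $O\cong O\cup Z_g$ forces $O$ to have infinite genus, so $B$ contains a non-planar end.

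Inductively choose deep $g_1,g_2,\dots$ such that the sets $g_1\cdots g_n(\widehat D_1)$ shrink to $x$. Then $\widehat D_1$ is a telescope with blocks $g_1\cdots g_{n-1}(\widehat Z_{g_n})$.

For the other two conditions, fix a nonempty clopen set $U$ and a cap $D$ with $\widehat D=U$. Let $\mathcal V$ be a full system in $D$ that misses the compact set of Lemma 5.2. Every homomorphism $\Gamma_D\to\mathbb Z/2$ vanishes on the image of $H(\mathcal V)$.

**Condition (F).** Suppose that the exceptional points of $U$ accumulate at $x\in\widehat V$, where $V$ is a component of $\mathcal V$. If $y\cap U$ is finite, then the sign of the permutation of $y\cap U$ is a homomorphism $\Gamma_D\to\mathbb Z/2$. If $y$ met $\widehat V$ twice, an element of $H(V)$ exchanging small neighborhoods of two of its points would have nontrivial sign.

Hence $H(V)$ fixes every exceptional point of $U$, and so it fixes $x$. Thus $x$ is the only point of its orbit in $\widehat V$. By (T), $x$ is the apex of a telescope in $U$. No point of this telescope other than $x$ is exceptional, which is a contradiction.

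**Condition (C).** Let $\mathcal P(U)$ consist of the end sets of the components of $\mathcal V$. Suppose that, for a component $V$, the set $\widehat V$ meets both parts of a splitting $L\cap U=L_1\sqcup L_2$. Choose a clopen set $A\subset U$ with $A\cap L=L_1$. Every $g\in\Gamma_D$ preserves $L_1$, so the compact set $A\mathbin{\triangle}gA$ misses $L$. We obtain a contradiction by constructing a homomorphism $\Gamma_D\to\mathbb Z$ that takes an odd value on $H(V)$.

If $L=y'$, use
$$g\mapsto n_y(gA\smallsetminus A)-n_y(A\smallsetminus gA).$$
Both terms are finite, and the difference is a homomorphism. The orbit $y$ meets both $\widehat V\cap A$ and $\widehat V\smallsetminus A$ in infinite sets. Choose a telescope $T\subset\widehat V\smallsetminus A$ with apex in $y$. Since (T) and (F) have been proved, Corollary 4.5(3) gives $g\in H(V)$ with $gA=A\cup T$. Its value is $1$.

If $L=\mathscr E_{\rm np}$, choose a cap $\Delta$ with $\widehat\Delta=A$ and use
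$$g\mapsto\operatorname{genus}(g\Delta\smallsetminus\mathcal S)-\operatorname{genus}(\Delta\smallsetminus\mathcal S),$$
where $\mathcal S$ is a system in the interior of $\Delta\cap g\Delta$ with $L_1\subset\widehat{\mathcal S}$. Both terms are finite, and shrinking $\mathcal S$ changes them by the same amount. So the difference is a well-defined homomorphism. It takes the value $\pm1$ on a handle shift in $V$ from $L_1$ to $L_2$. ∎

## 6. Commutator subgroups

Assume (T), (F), and (C) in this section and the next. The following theorem takes the place of Anderson's method.

**Theorem 6.1.** *Every doubling cap $R$ has a core $\mathcal V$ such that each element of $H(\mathcal V)$ is a product of four commutators in $H(R)$.*

### 6.1. Fragmentation modulo commutators

The next proposition is the only place where (C) is used.

**Proposition 6.2.** *Every doubling cap $Q$ has a core $\mathcal V(Q)$ such that*
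$$H(\mathcal V(Q))\subset[H(Q),H(Q)]\cdot H(\mathcal C)$$
*for every core $\mathcal C$ of $Q$.*

*Proof.* Choose a core of $Q$ subordinate to $\mathcal P(\widehat Q)$. In each of its components $V_1$, choose a core subordinate to $\mathcal P(\widehat V_1)$. Let $\mathcal V(Q)$ be the union of these second cores. Fix a component $V\subset V_1$ of $\mathcal V(Q)$ and a core $\mathcal C$ of $Q$. Let $\chi$ be the quotient map from $H(Q)$ to the abelian group $H(Q)/([H(Q),H(Q)]H(\mathcal C))$, written additively. We must show that $\chi$ vanishes on $H(V)$.

Let $D$ be any cap with $\operatorname{Sp}(D)\subset\operatorname{Sp}(Q)$; we allow $D=Q$. Define a homomorphism $\chi_D$ on $H(D)$ by identifying $D$, preserving orientation, with a roomy cap in $Q$ and then applying $\chi$. By Lemma 4.6, this is possible and is independent of the identification. The maps $\chi_D$ are compatible with inclusions and with orientation-preserving homeomorphisms of caps. Also, $\chi_V=\chi|_{H(V)}$.

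Call $D$, or its end set, *null* if $\chi_D=0$. The components of $\mathcal C$ are null, and so is every cap whose spectrum lies in that of one of these components. Hence:

$(*)$ Every end whose orbit meets $\widehat Q$ has a clopen neighborhood $A$ such that all caps with spectrum contained in $\operatorname{Sp}(A)$ are null.

In particular, $D$ contains a full system of null caps. By (S4), $\chi_D$ has open kernel. It therefore descends to the mapping class group of $D$, where its kernel is open and closed.

**Step 1: $\chi_D$ vanishes on compactly supported classes.** If $Q$ has infinite genus, embed $D$ in $Q$ and use the fact that mapping class groups of compact surfaces of genus at least three are perfect [FM, §5.1].

Suppose that $Q$ is planar. The compactly supported classes are generated by Dehn twists about boundaries of caps. Let $\tau(A)$ be the value on the left twist about the boundary of a cap with end set $A$. The lantern relation gives
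$$\tau(A\sqcup\widehat Q\sqcup\widehat Q)+\tau(A)+2\tau(\widehat Q)=2\tau(A\sqcup\widehat Q)+\tau(\widehat Q\sqcup\widehat Q).$$
Every argument here other than $A$ is homeomorphic to $\widehat Q$. So $\tau(A)=0$.

**Step 2: $\chi_{V_1}$ vanishes on homeomorphisms fixing every end.** For non-planar ends of $Q$, write $e\sim e'$ if $\chi_Q(h_{e,e'})=0$. By Step 1 and (S5), this is an equivalence relation. By $(*)$, two ends lie in a common null cap if they are sufficiently close or belong to the same orbit. So the classes are clopen in $\mathscr E_{\rm np}\cap\widehat Q$, and each class together with its complement is a splitting.

Since $\widehat V_1$ lies in a member of $\mathcal P(\widehat Q)$, all its non-planar ends are equivalent. Thus $\chi_{V_1}$ vanishes on handle shifts, and (S5) completes the step.

It follows that, for every piece $A$ with $\operatorname{Sp}(A)\subset\operatorname{Sp}(V_1)$, we have an induced homomorphism on $\operatorname{Homeo}(A)$. These homomorphisms are compatible with clopen embeddings, and we denote them all by $\chi$. The value $\sigma(A)$ on the involution exchanging the two halves of $A\sqcup A$ is additive in $A$. Since $A\sqcup\widehat V_1\cong\widehat V_1$, we get $\sigma(A)=0$. So $\chi$ vanishes on permutations of disjoint copies of a piece.

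**Step 3: a formula for $\chi$.** Partition $\widehat V_1$ into null clopen sets, each contained in $\widehat V$ or disjoint from it. Let $Q_i$, for $i\in I$, be their nonempty ample parts. Let $J\subset I$ index those contained in $\widehat V$. The union of all the $Q_i$ has spectrum $\operatorname{Sp}(V_1)$, and $\bigsqcup_{i\in J}Q_i\cong\widehat V$ by Theorem 4.4.

For a homeomorphism $g$ of $\bigsqcup_{i\in I}Q_i$, let $m(g)$ be the matrix whose $(i,j)$ entry is the homeomorphism type of $Q_i\cap g^{-1}Q_j$. Two homeomorphisms with the same matrix lie in the same double coset of $\prod_i\operatorname{Homeo}(Q_i)$. The $Q_i$ are null, so $\chi(g)=\Phi(m(g))$ for some function $\Phi$.

Add matrices by taking disjoint unions of their entries. Letting $g$ and $g'$ act on two copies of the space, and identifying $Q_i\sqcup Q_i$ with $Q_i$, shows that $\Phi$ is additive.

Let $\delta$ be the diagonal matrix with entries $Q_i$. Then $\delta+\delta=\delta$ and $\Phi(\delta)=0$. For $i\ne j$ and $\operatorname{Sp}(A)\subset\operatorname{Sp}(Q_i)\cap\operatorname{Sp}(Q_j)$, define
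$$f_{ij}(A)=\Phi(\delta+AE_{ij}),$$
where $AE_{ij}$ has $A$ in position $(i,j)$ and is empty elsewhere. This matrix comes from a homeomorphism, because its $l$th row and $l$th column both sum to $Q_l$ by Corollary 4.5(2). Each $f_{ij}$ is additive, so it vanishes on doubling pieces. Since $\delta$ absorbs the diagonal of $m(g)$, we have
$$\chi(g)=\Phi(\delta+m(g))=\sum_{i\ne j}f_{ij}(m(g)_{ij}).\tag{6.1}$$
Applying this to a cyclic permutation of copies of $A$ gives
$$f_{i_0i_1}(A)+f_{i_1i_2}(A)+\dots+f_{i_ri_0}(A)=0\tag{6.2}$$
for distinct $i_0,\dots,i_r$, whenever all the terms are defined.

**Step 4: $f_{ij}=0$ for distinct $i,j\in J$.** By (6.1), this will finish the proof. By Lemma 4.3, it suffices to show that $f_{ij}(T)=0$ when $T$ is a telescope whose apex lies in a discrete orbit $y$ meeting $Q_i$ and $Q_j$.

Form a graph whose vertices are the $l\in I$ for which $Q_l$ meets $y'$. Join two vertices if some orbit contained in $y'$ meets both of the corresponding sets. Since $Q_i$ and $Q_j$ are ample, $i$ and $j$ are vertices. Also, $\operatorname{Sp}(T)\subset\operatorname{Sp}(Q_l)$ for every vertex $l$.

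Each orbit meeting $y'\cap\widehat V_1$ meets some $Q_l$, so it determines a component of the graph. This defines a locally constant function on $y'\cap\widehat V_1$ that is constant on orbits. Since $\widehat V$ lies in a member of $\mathcal P(\widehat V_1)$, the function is constant on $y'\cap\widehat V$. Hence a path in the graph joins $j$ to $i$.

If $l$ and $l'$ are adjacent, then some point of $y'$ has a clopen neighborhood $B$ with $\operatorname{Sp}(B)\subset\operatorname{Sp}(Q_l)\cap\operatorname{Sp}(Q_{l'})$. Corollary 4.5(3) gives $B\sqcup T\cong B$, so $f_{ll'}(T)=0$. Applying (6.2) to a simple path from $j$ to $i$ gives $f_{ij}(T)=0$. ∎

### 6.2. A nested form of Anderson's method

We use the following result of Burago–Ivanov–Polterovich.

**Lemma 6.3** ([BIP, Theorem 2.2]). *Let $G_0\le G$ be groups. Suppose that, for each $m$, there is $t\in G$ such that the subgroups $t^iG_0t^{-i}$, for $0\le i\le m$, commute pairwise. Then every element of $[G_0,G_0]$ is a product of two commutators in $G$.*

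By Lemma 4.6, this applies to $H(D)\le H(Q)$ whenever $D$ is a roomy cap in a doubling cap $Q$. Indeed, we can add $m$ further copies of $D$ to form a roomy system and then permute its components cyclically.

*Proof of Theorem 6.1.* In the interior of any doubling cap $Q$, choose disjoint copies $Q^1$ and $Q^2$ of $Q$. Inside $Q^1$, choose a roomy copy $Q^0$ of $Q$. Each of the three is a core of $Q$. We apply this notation, and the notation $\mathcal V(\cdot)$, to systems componentwise.

Put $\mathcal R_0=R$. Let $\mathcal R_{n+1}$ be a core of $\mathcal R_n^2$ that misses the $n$th set of a compact exhaustion of $M$. Put $\mathcal V_n=\mathcal V(\mathcal R_n^0)$, and choose $t_n\in H(\mathcal R_n)$ carrying $\mathcal R_n^0$ onto $\mathcal R_n^2$. Since $\mathcal V_{n+1}$ is a core of $\mathcal R_n^2$, the system $t_n^{-1}\mathcal V_{n+1}$ is a core of $\mathcal R_n^0$. We show that $\mathcal V=\mathcal V_0$ has the required property.

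Let $a_0\in H(\mathcal V_0)$. Given $a_n\in H(\mathcal V_n)$, use Proposition 6.2 to write
$$a_n=c_nb_n,\qquad c_n\in[H(\mathcal R_n^0),H(\mathcal R_n^0)],\qquad b_n\in H(t_n^{-1}\mathcal V_{n+1}).$$
Then set $a_{n+1}=t_nb_nt_n^{-1}\in H(\mathcal V_{n+1})$.

The systems $\mathcal R_n^1$ are pairwise disjoint and form a locally finite family. Applying Lemma 6.3 in each component of each $\mathcal R_n^1$ shows that $c=\prod_nc_n$ is a product of two commutators in $H(R)$.

The three systems $t_n^{-1}\mathcal V_{n+1}$, $\mathcal V_{n+1}$, and $\mathcal R_{n+1}^2$ are disjoint. By (S1), there is $s_n\in H(\mathcal R_n)$ that agrees with $t_n$ on the first, with $t_n^{-1}$ on the second, and with the identity on the third. Then $s_nb_ns_n^{-1}=a_{n+1}$. Both $s_n$ and $b_n$ are supported in $\mathcal R_n\smallsetminus\operatorname{int}\mathcal R_{n+1}^2$. For $n$ of a fixed parity, these sets are pairwise disjoint and locally finite. We may therefore define
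$$s=\prod_{n\text{ even}}s_n,\qquad s'=\prod_{n\text{ odd}}s_n,\qquad b=\prod_{n\text{ even}}b_n,\qquad b'=\prod_{n\text{ odd}}b_n .$$
Computing $\prod_{n\ge0}a_n$ in two ways gives
$$a_0\,(sbs^{-1})(s'b's'^{-1})=c\,b\,b'.$$
Consequently $a_0=c\cdot b[b',s']b^{-1}\cdot[b,s]$, which is a product of four commutators. ∎

## 7. Automatic continuity

We now prove Theorem 2.1. Fix a symmetric countably syndetic set $W\subset H(M)$. The following facts originate in [RS, Ros, Man16, Man24]. In this form they are contained in [Vla, Lemmas 12.3, 12.5, and 12.6].

**Lemma 7.1.**

1. *$W^2$ is dense in an open neighborhood $O$ of the identity.*
2. *Let $\mathfrak A$ be a nonempty family of closed sets, each of which contains a locally finite sequence of pairwise disjoint members of $\mathfrak A$. Then there is $A\in\mathfrak A$ such that $[a,b]\in W^8$ for all $a,b\in H(A)$.*
3. *For every compact subsurface $\Sigma$, the set $W^{36}$ contains a neighborhood of the identity in $H(\Sigma)$.*

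We fix $O$ as in (1), and we treat doubling caps and telescopes separately.

**Lemma 7.2.** *Let $\mathcal Q$ be a system of doubling caps with $H(\mathcal Q)\subset O$. Then there is a full system $\mathcal V$ in $\mathcal Q$ with $H(\mathcal V)\subset W^{72}$.*

*Proof.* By Lemma 4.6(4), we may apply Lemma 7.1(2) to the family of cores of $\mathcal Q$. Apply Theorem 6.1 in each component of the resulting core. This gives a core $\mathcal C$ of $\mathcal Q$ with $H(\mathcal C)\subset W^{32}$.

By Theorem 4.4, the end set of each component $Q$ of $\mathcal Q$ is homeomorphic to two copies of the end set of $\mathcal C\cap Q$. So $\mathcal Q$ has a full system $\mathcal V=\mathcal C_1\sqcup\mathcal C_2$, where $\mathcal C_i\cap Q$ is a roomy copy of $\mathcal C\cap Q$ for every $Q$. By Lemma 4.6(1), some element of $H(\mathcal Q)$ sends $\mathcal C_i$ into the interior of $\mathcal C$. By (S3), so does some element of $W^2$. Hence $H(\mathcal C_i)\subset W^{36}$ for $i=1,2$. ∎

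**Lemma 7.3.** *Let $\mathcal T$ be a system with $H(\mathcal T)\subset O$. Suppose that the end set of each component is a telescope whose apex has discrete orbit. Then there is a system $\mathcal T^-\subset\mathcal T$ such that $H(\mathcal T^-)\subset W^{304}$ and, in each component of $\mathcal T$, the ends outside $\mathcal T^-$ form a doubling set.*

*Proof.* We describe the argument for one cap $T$, with apex $x$ and blocks homeomorphic to $B$. For several caps, replace each curve and band below by a tuple with one entry in each cap. The argument and the exponents are unchanged.

A *level curve* is either $\partial T$ or a simple closed curve in $T$ separating $\partial T$ from $x$. For disjoint level curves, write $c<c'$ if $c'$ is the one closer to $x$ and the subsurface $[c,c']$ between them has spectrum $\operatorname{Sp}(B)$. We then call $[c,c']$ a *band*, and we compare bands through their boundary curves.

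By Lemma 4.1 and Theorem 4.4, a band has end set homeomorphic to $B$. Its genus is infinite if $B$ has a non-planar end, and is zero otherwise. So all bands are homeomorphic. Each band can be cut into two bands, and every level curve $c$ satisfies $c<c'$ for all $c'$ sufficiently close to $x$.

A *chain* is a sequence $\partial T<c_1<c_2<\cdots$ converging to $x$. By (S1), any two chains are related by an element of $H(T)$. The same holds for finite increasing sequences of equal length inside a band. In both cases, the homeomorphism may be prescribed on non-adjacent interior bands, provided that it preserves their orientations and sides.

The *brick* of a chain is $\bigcup_i[c_{2i-1},c_{2i}]$, and its *gaps* are the bands $[c_{2i},c_{2i+1}]$. A *brick commutator* is a commutator of two elements supported in the same brick. Fix a level curve $d>\partial T$, and let $T^-$ be the cap about $x$ that it bounds.

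**Step 1: every $f\in H(T^-)$ is a product of two elements supported in bricks.** The map $f$ fixes $x$ and sends bands to bands. So we can inductively choose a chain $d=e_1<e_1'<e_2<e_2'<\cdots$ and bands $P_n$ with $e_n<P_n<e_n'$ and $e_n<f(P_n)<e_n'$. There is an element $g$, supported in $\bigcup_n[e_n,e_n']$, that agrees with $f$ on every $P_n$. Then $g^{-1}f$ is the identity on $[\partial T,d]$ and on every $P_n$. So it too is supported in a brick.

**Step 2: an element $f$ supported in a brick $\bigcup_nP_n$ is a product of two brick commutators.** Choose bands $P_n'$ with $P_n<P_n'<P_{n+1}$. Identify all the $P_n$ and $P_n'$ with one model band. Let $f_n$ be the restriction of $f$ to $P_n$, and put $\sigma_n=f_n\cdots f_1$. Let $u$ act as $\sigma_n$ on $P_n$ and as $\sigma_n^{-1}$ on $P_n'$. Let $v$ act as $\sigma_n$ on $P_n'$ and as $\sigma_n^{-1}$ on $P_{n+1}$. Then $f=uv$.

Choose a brick whose $n$th band contains $P_n\cup P_n'$ with a band to spare on each side. Some $t$ supported in this brick sends each $P_n$ to $P_n'$ compatibly with the identifications. Then $u=[\sigma,t]$, where $\sigma$ acts as $\sigma_n$ on each $P_n$. The same argument applies to $v$.

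The two bricks just used can be chosen independently of $f$. If $f$ is supported in $P_n$, then only their bands of index at least $n$ are needed.

**Step 3: for every brick $\mathcal B'$ there is $n_0$ such that $[a,b]\in W^{24}$ whenever $a$ and $b$ are supported in its bands of index at least $n_0$.** By Lemma 7.1(2), there is a brick $\mathcal B=\bigcup_nL_n$ such that all commutators of elements of $H(\mathcal B)$ lie in $W^8$. After discarding bands, we may assume that no band of $\mathcal B'$ meets two of the $L_n$.

For an infinite set $\Lambda\subset\mathbb N$, let $(c_i)$ be the chain of the brick $\mathcal B_\Lambda=\bigcup_{n\in\Lambda}L_n$. Choose $f_\Lambda\in H(T)$ with $f_\Lambda(c_i)=c_{i+1}$ for all $i\ge1$. Both $f_\Lambda$ and $f_\Lambda^{-1}$ send gaps of $\mathcal B_\Lambda$ to bands of $\mathcal B_\Lambda$.

Let $\Lambda$ range over an uncountable family of infinite sets with pairwise finite intersections. Two of the maps, say $f_\Lambda$ and $f_{\Lambda'}$, lie in the same left translate of $W$. So $w=f_{\Lambda'}^{-1}f_\Lambda\in W^2$. All but finitely many bands of $\mathcal B_\Lambda$ lie in gaps of $\mathcal B_{\Lambda'}$. Therefore $w$ sends all but finitely many gaps of $\mathcal B_\Lambda$ into $\mathcal B$. Symmetrically, $w^{-1}$ sends all but finitely many gaps of $\mathcal B_{\Lambda'}$ into $\mathcal B$.

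A band of $\mathcal B'$ of large index misses $\mathcal B_\Lambda$ or misses $\mathcal B_{\Lambda'}$. Hence it is sent into $\mathcal B$ by $w$ or by $w^{-1}$. Dividing these bands into two classes accordingly writes $[a,b]$ as a product of two commutators, each lying in $W^{12}$.

**Step 4: conclusion.** Fix a brick $\bigcup_nP_n$. Steps 2 and 3 give $H(P_n)\subset W^{48}$ for large $n$. Any band $P>\partial T$ can be moved into the interior of this $P_n$ by an element of $H(T)$, and hence by an element of $W^2$. So $H(P)\subset W^{52}$.

A brick commutator is the product of an element supported in such a band and a commutator as in Step 3. It therefore lies in $W^{76}$. By Steps 1 and 2, $H(T^-)\subset W^{304}$. ∎

*Proof of Theorem 2.1.* Assume (g), and let $W$ and $O$ be as above. The set $O$ contains the pointwise stabilizer of a compact set. By (S2) and Lemma 4.3, there is a full system $\mathcal Q\sqcup\mathcal T$ in $M$ that misses this compact set, where $\mathcal Q$ consists of doubling caps and $\mathcal T$ is as in Lemma 7.3.

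Apply that lemma to obtain $\mathcal T^-$. Add to $\mathcal Q$ doubling caps in $\mathcal T\smallsetminus\mathcal T^-$ that carry the remaining ends, and apply Lemma 7.2. We obtain a full system $\mathcal V$ in $M$ with $H(\mathcal V)\subset W^{376}$. By (S4) and Lemma 7.1(3), $W^{412}$ is a neighborhood of the identity. Thus (g) implies (a).

Statement (a) implies (b) by [RS, Proposition 2]. Statement (b) implies (c) because $\mathrm{MCG}(M)$ has the quotient topology. Applying (c) to the action on the cosets of a countable-index subgroup gives (d).

Suppose that (e) fails for an open subgroup $\Gamma$, and choose $g_n\to1$ in $\Gamma\smallsetminus[\Gamma,\Gamma]$. The subgroup of $\Gamma^{\rm ab}$ generated by their images embeds in a countable divisible abelian group. The embedding extends to a homomorphism on $\Gamma^{\rm ab}$. The kernel of the resulting map on $\Gamma$ has countable index in $\mathrm{MCG}(M)$ and contains no $g_n$, so it is not open. Thus (d) implies (e).

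Finally, (e) clearly implies (f), and (f) implies (g) by Theorem 5.1. ∎

## 8. Examples

It remains to prove Theorem 2.2. By [Ric], it suffices to construct the end spaces.

Given nonempty end spaces $A_1,A_2,\dots$, start with the middle-thirds Cantor set, which we call the *spine*. Place a copy of $A_n$ in each complementary interval of length $3^{-n}$. Declare the spine non-planar if infinitely many $A_n$ have non-planar points. Denote the result by $C((A_n)_n)$, or by $C(A)$ when the sequence is constant. The automorphisms of the binary tree act on this space, transitively on the spine. So the spine lies in one orbit, which is not discrete. The space $C(A)$ is doubling, since it absorbs an extra copy of $A$ by a shift.

Let $X_0$ be a planar Cantor set and let $Y_0$ be a non-planar Cantor set; each is its own spine. Let $Z_0=C(\text{one planar point})$. Define
$$X_{n+1}=C(Y_n\sqcup Z_n),\qquad Y_{n+1}=C(X_n\sqcup Z_n),\qquad Z_{n+1}=C(X_n\sqcup Y_n),$$
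$$D_{n+1}=C(X_n\sqcup Y_n\sqcup Z_n).$$
Write $x_n,y_n,z_n,d_n$ for the local homeomorphism types of the spine points.

These types are all distinct. Indeed, suppose that this holds through index $n$. Each space of index at most $n$ then contains at most one of the types $x_n,y_n,z_n$. The four types of index $n+1$ are each accumulated by at least two of them, and by four different subsets. It follows that $d_n$ occurs in $D_m$ only when $m=n$.

*Proof of Theorem 2.2.* Consider $C((D_n)_n)$. Its only discrete orbit consists of the punctures, so (T) and (F) hold. The orbit $y_0$ is dense in $\mathscr E_{\rm np}$, and the orbit $z_0$ is dense in the set of accumulation points of punctures. If a flux set $L$ contains a dense orbit, then every splitting of $L\cap U$ has an empty part. So (C) holds, and the homeomorphism group is Steinhaus. On the other hand, each neighborhood of a point of the outer spine contains some type $d_n$ that is absent from a smaller neighborhood. These ends are therefore unstable.

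Next, let $T$ be a telescope with blocks $X_0\sqcup Y_0$. Put $A_n=C(D_n\sqcup T)$, and consider $C((A_n)_n)$. Its discrete orbits are the punctures and the orbit $t$ of the apex of $T$. So (T) and (F) hold. The flux set $t'$ consists of the outer spine and the spines of the copies of the $A_n$. The spines of the copies of a single $A_n$ form a clopen subset $L_n$ of $t'$. This subset is invariant, because it consists of the points of $t'$ accumulated by $d_n$. Every neighborhood of a point of the outer spine meets both $L_n$ and $t'\smallsetminus L_n$ for large $n$. Thus (C) fails.

Now let $T_n$ be a telescope with blocks $X_n\sqcup Y_n\sqcup Z_n$, and consider $C((T_n)_n)$. The apexes form infinitely many finite orbits, so (F) fails. Condition (T) holds by construction. Condition (C) holds as in the first example, since a finite orbit has no accumulation points.

Finally, the Loch Ness monster satisfies (F) and (C) but not (T). ∎
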